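# Berger's eigenvalue inequality without curvature bounds, with optimal dependence on the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev bounded the normalised Laplace eigenvalues of all metrics conformal to $g$ by $C(m)w^{1+2/m}k^{2/m}$, where $w$ is a scale-invariant volume and $g$ has an upper sectional curvature bound. We replace $w^{1+2/m}$ by $w^{2/m}\log^2 w$, which is the optimal order. We also remove the curvature hypothesis: the convexity radius suffices. For the metric $g$ itself the injectivity radius suffices, so Berger's inequality holds with the Weyl exponent $k^{2/m}$ on every closed manifold.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Put
$$\bar\lambda_k(g)=\lambda_k(g)\operatorname{Vol}_g(M)^{2/m}.$$
Throughout, $k\ge1$, balls are open, and $\omega_m$ is the volume of the Euclidean unit ball.

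### Known results

Berger [Be] proved $\lambda_1\le C(m)\operatorname{Vol}/\operatorname{inj}^{m+2}$ when $M$ has a fixed-point-free isometric involution, and asked when else this holds. Croke's method [Cr] gives, for every closed manifold,
$$\lambda_k\le C(m)\operatorname{Vol}^2\operatorname{conv}^{-2m-2}k^{2m},$$
where $\operatorname{conv}$ is the convexity radius; see [Ko, Appendix A]. Kokarev [Ko] raised the question whether $k^{2m}$ can be replaced by $k^{2/m}$ without a curvature hypothesis.

His main theorem assumes that the sectional curvature satisfies $K\le\delta$, with $\delta\ge0$. Writing $\operatorname{rad}(g)=\min\{\operatorname{inj}(g),\pi/(2\sqrt\delta)\}$, it states that every $\tilde g$ conformal to $g$ satisfies
$$\bar\lambda_k(\tilde g)\le C(m)\Big(\frac{\operatorname{Vol}_g(M)}{\operatorname{rad}(g)^m}\Big)^{1+2/m}k^{2/m}.\tag{1}$$
This is an explicit form of Korevaar's theorem [Kor]. I know of no improvement of (1) for $m\ge3$.

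Without curvature hypotheses, put $w=\operatorname{Vol}/\operatorname{inj}^m$. Colbois and Girouard [CG] proved $\lambda_k\operatorname{diam}^2\le C(m)wk^{m+1}$. The concentration inequalities of [GM, CGY], combined with Croke's lower bound for volumes of balls, give $\lambda_k\operatorname{diam}^2\le C(m)k^2\log^2(2+kw)$. Neither has the Weyl exponent.

For orientable surfaces, Hassannezhad's genus bound [Ha] and Gromov's systolic inequality [Gr] already give $\bar\lambda_k(\tilde g)\le C(k+w\log^2(2+w))$. The main interest below is therefore in $m\ge3$.

### New results

Let $\varrho(g)$ be the largest $R\le\operatorname{inj}(g)$ such that $\operatorname{Hess}d(p,\cdot)\ge0$ on $B(p,R)\setminus\{p\}$ for every $p\in M$. Then:

- $\varrho\ge\operatorname{conv}$ for every metric (see [Di]);
- $\varrho\ge\operatorname{rad}$ if $K\le\delta$, by Hessian comparison;
- $\varrho=\operatorname{inj}$ if $g$ has no focal points.

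Write $\ell_m(w)=m+\max\{0,\log(w/\omega_m)\}$.

**Theorem A.** *Let $(M,g)$ be any closed manifold, and put $w=\operatorname{Vol}_g(M)/\varrho(g)^m$ and $\ell=\ell_m(w)$. Every metric $\tilde g$ conformal to $g$ satisfies*
$$\bar\lambda_k(\tilde g)\le 7200\,w^{2/m}\,\ell^2\Big(1+\frac{150k}{\ell}\Big)^{2/m}.$$

The right side increases with $w$, so $\varrho$ may be replaced by $\operatorname{conv}$ or by $\operatorname{rad}$. In particular, a full factor $w$ in (1) is replaced by at most a squared logarithm.

**Theorem B.** *Every closed manifold satisfies*
$$\lambda_k(g)\le \frac{C(m)}{\operatorname{inj}(g)^2}\,\log^2\Big(2+\frac{\operatorname{Vol}_g(M)}{\operatorname{inj}(g)^m}\Big)\,k^{2/m}.$$

Since $\operatorname{Vol}\ge c(m)\operatorname{inj}^m$, it follows that $\lambda_k\le C(m)\operatorname{Vol}\cdot\operatorname{inj}^{-m-2}k^{2/m}$ for every closed manifold. This answers Kokarev's question affirmatively.

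**Theorem C (sharpness).**

*(i) For each $m\ge3$ there are closed hyperbolic $m$-manifolds with $w=\operatorname{Vol}/\operatorname{inj}^m\to\infty$ and $\bar\lambda_1\ge c(m)w^{2/m}\log^2w$.*

*(ii) For each $m\ge4$, each $w\ge w_0(m)$ and each $k$, there is a closed $(M^m,g)$ with $K\le1$ and $\operatorname{Vol}_g(M)/\operatorname{rad}(g)^m\le w$, and a conformal metric $\tilde g$ with*
$$\bar\lambda_k(\tilde g)\ge c(m)\,(wk)^{2/m}/\log^2w.$$

By (i), Theorem A is sharp up to a dimensional constant throughout the range $1\le k\le\log w$, and Theorem B has the optimal dependence on $w$ for each fixed $k$. By (ii), for $m\ge4$ Theorem A is sharp up to logarithms of $w$ simultaneously in $k$ and $w$, already in Kokarev's class. In particular, an additive bound $C(m)k^{2/m}+F(w)$, as for surfaces, is impossible for $m\ge4$.

The method also applies to minimal submanifolds.

**Theorem D.** *There is an absolute constant $C$ such that the following hold for $n\ge2$.*

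*(a) Let $\Sigma^n$ be a closed immersed minimal submanifold of a closed $(M^m,g)$ with $K\le\delta$. Put $w_\Sigma=\operatorname{Vol}_g(\Sigma)/\operatorname{rad}(g)^n$ and $w_M=\operatorname{Vol}_g(M)/\operatorname{rad}(g)^m$. Every metric $h$ conformal to the induced metric satisfies*
$$\bar\lambda_k(\Sigma,h)\le C\min\{\ell_n(w_\Sigma),\ell_m(w_M)\}^2\,(w_\Sigma k)^{2/n}.$$

*(b) Let $\Sigma^n$ be a complete, properly immersed minimal submanifold of a Cartan–Hadamard manifold, with density at infinity $\theta<\infty$. For every compact smooth domain $\Omega\subset\Sigma$ and every conformal metric $h$ on it, the Neumann eigenvalues satisfy*
$$\bar\lambda_k(\Omega,h)\le C(n+\log\theta)^2(\omega_n\theta k)^{2/n}.$$

In [Ko, Theorems 1.2–1.4], the factors $w_\Sigma$, $\theta$ and $w_M$ stand in place of these squared logarithms.

I do not prove Theorem A with $\operatorname{inj}$ in place of $\varrho$, and I do not determine the exact power of the logarithm when $k\gg\log w$.

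### Method

The proofs in [Kor, GNY, Ha, Ko] use disjointly supported test functions, and lose a power of a covering constant. We use instead an exact quadratic partition of unity, built recursively across scales, so that no mass is discarded. The second main ingredient is a substitute for Günther's volume comparison that needs no curvature bound (Lemma 4).

Several ideas are borrowed. Lemma 2 is an averaged variational principle in the spirit of Kröger [Kr]. Lemma 3 is a deterministic analogue of padded random partitions [GKL], which were applied to eigenvalues in [LM, Le]. The greedy selection of heavy balls is in the spirit of [Kor, GNY], and the slow warping in Section 6 is in the spirit of [FJ].

## 2. A general eigenvalue bound

In this section $(X,g)$ is a compact Riemannian manifold of dimension $m\ge2$, with volume measure $\nu$ and total volume $V$. If $X$ has a boundary, we use Neumann eigenvalues.

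Let $d$ be a pseudometric on $X$ with $d\le\operatorname{dist}_g$, so that $|\nabla d(x,\cdot)|\le1$ almost everywhere. Balls refer to $d$. A set is *$s$-separated* if distinct points in it are at distance at least $s$. For a map $\Psi=(\psi_a)$ into Euclidean space, we write $|d\Psi|^2=\sum_a|\nabla\psi_a|^2$.

**Proposition 1.** *Suppose that $\sup_x\nu(B(x,r))\to0$ as $r\to0$. Let $L\ge1$ and $\sigma>0$ be such that, for all $x\in X$ and $0<r\le1$:*

**(P)** *every $r/2$-separated subset of $B(x,r)$ has at most $e^L$ points;*

**(S)** $\displaystyle\int_{\{d(x,\cdot)>r\}}\big(r/d(x,\cdot)\big)^{2L}\,d\nu\le\sigma r^m.$

*Then every $\tilde g$ conformal to $g$ satisfies*
$$\bar\lambda_k(\tilde g)\le50L^2(V+440\,\sigma k)^{2/m}.$$

Scale $\tilde g$ to have unit volume, and let $\mu$ be its volume measure.

**Lemma 2.** *Let $\Psi=(\psi_a):X\to\mathbb R^N$ be Lipschitz, with $|\Psi|=1$ and $\mu\{\psi_a\ne0\}\le1/(2k)$ for every $a$. Then*
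$$\bar\lambda_k(\tilde g)\le2\Big(\int|d\Psi|_g^m\,d\nu\Big)^{2/m}.$$

*Proof.* Let $u_0,\dots,u_{k-1}$ be the first $k$ eigenfunctions of $\tilde g$, orthonormal in $L^2(\mu)$. Cauchy–Schwarz on the set $\{\psi_a\ne0\}$ gives, for each $j$,
$$\sum_a\langle\psi_a,u_j\rangle^2\le\frac1{2k}\sum_a\int\psi_a^2u_j^2\,d\mu=\frac1{2k}.$$
Expanding each $\psi_a$ in eigenfunctions, we obtain
$$\int|d\Psi|_{\tilde g}^2\,d\mu\ge\lambda_k(\tilde g)\sum_a\Big(\|\psi_a\|^2-\sum_{j<k}\langle\psi_a,u_j\rangle^2\Big)\ge\frac{\lambda_k(\tilde g)}2.$$
Now apply Hölder's inequality and the conformal invariance of $\int|d\Psi|^m\,d\mathrm{Vol}$. ∎

**Lemma 3.** *Assume (P). For each $0<r\le1$ there is a Lipschitz map $\Phi_r$ from $X$ to the unit sphere of some $\mathbb R^N$ such that each component vanishes outside a ball of radius $r$, and $|d\Phi_r|\le4L/r$ almost everywhere.*

*Proof.* Take a maximal $r/2$-separated set; it is finite by compactness. For each of its points $a$, put
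$$f_a=\big(e^{2L(1-d(a,\cdot)/r)}-1\big)_+,$$
and let $f=(f_a)$. Every point is within $r/2$ of some $a$, so $|f|\ge e^L-1\ge e^{L/2}$.

Almost everywhere, $|\nabla f_a|\le(2L/r)(f_a+\mathbf 1_{B(a,r)})$. By (P), each point lies in at most $e^L$ of the balls $B(a,r)$. Hence
$$|df|\le(2L/r)(|f|+e^{L/2})\le(4L/r)|f|.$$
Take $\Phi_r=f/|f|$, which satisfies $|d\Phi_r|\le|df|/|f|$. ∎

*Proof of Proposition 1.* Put $\epsilon=1/(2k)$ and $q=e^{1/L}$.

**Step 1: selecting balls.** Start with $\mu_1=\mu$. Given $\mu_i$, stop if every ball of radius $1$ has $\mu_i$-measure at most $\epsilon$.

Otherwise, let $s_i$ be the smallest number in $\{1,q^{-1},q^{-2},\dots\}$ for which some ball $B(x_i,s_i)$ has $\mu_i$-measure greater than $\epsilon$. A smallest one exists because $\mu$ is bounded by a multiple of $\nu$. Put $r_i=s_i/q^2$, and let $\mu_{i+1}$ be the restriction of $\mu_i$ to $X\setminus B(x_i,q^2r_i)$. By minimality,
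$$\mu_i(B(y,qr_i))\le\epsilon\qquad\text{for every }y\in X.\tag{2}$$
Each step removes mass greater than $\epsilon$. The process therefore stops after $n<2k$ selections (possibly none), and then every unit ball has $\mu_{n+1}$-measure at most $\epsilon$.

**Step 2: the map.** Define a Lipschitz curve $c=(\alpha,\beta,\gamma):[-\infty,\infty)\to S^2$ by
$$c(t)=\begin{cases}(1,0,0),&t\le0,\\ \big(\cos\frac{\pi t}2,\ \sin\frac{\pi t}2,\ 0\big),&0\le t\le1,\\ (0,1,0),&1\le t\le2,\\ \big(0,\ \operatorname{sech}(t-2),\ \tanh(t-2)\big),&t\ge2.\end{cases}$$
For $t>0$, with one-sided derivatives at the corners,
$$|c'|^2\le\tfrac{\pi^2}4(1-\gamma^2),\qquad\beta^2\le1-\gamma^2\le4e^4e^{-2t}.\tag{3}$$
Let $t_i=L\log(d(x_i,\cdot)/r_i)$ and $(\alpha_i,\beta_i,\gamma_i)=c\circ t_i$. Define, by downward recursion,
$$\Psi_{n+1}=\Phi_1,\qquad\Psi_i=\big(\alpha_i,\ \beta_i\Phi_{r_i},\ \gamma_i\Psi_{i+1}\big).$$
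Each $\Psi_i$ is a Lipschitz map into a unit sphere.

We claim that every component of $\Psi_i$ is nonzero only on a set of $\mu_i$-measure at most $\epsilon$. For $i=n+1$ this is the stopping condition.

For $i\le n$, the function $\alpha_i$ and each component of $\beta_i\Phi_{r_i}$ vanish outside some ball of radius $qr_i$, so (2) applies. The function $\gamma_i$ vanishes on $B(x_i,q^2r_i)$. Hence, for each component $\psi$ of $\Psi_{i+1}$,
$$\mu_i\{\gamma_i\psi\ne0\}\le\mu_{i+1}\{\psi\ne0\}\le\epsilon.$$
This proves the claim. In particular, Lemma 2 applies to $\Psi_1$.

**Step 3: the energy.** Since $\Phi_{r_i}$ and $\Psi_{i+1}$ have unit length, the cross terms vanish:
$$|d\Psi_i|^2=|d(c\circ t_i)|^2+\beta_i^2|d\Phi_{r_i}|^2+\gamma_i^2|d\Psi_{i+1}|^2.$$
On $\{t_i\le0\}$ the map $\Psi_i$ is constant, so its differential vanishes almost everywhere there. On $\{t_i>0\}$ we have $|\nabla t_i|\le L/r_i$. Using (3), Lemma 3 and $\pi^2/4+16<25$, we get
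$$|d\Psi_i|^2\le(1-\gamma_i^2)(5L/r_i)^2+\gamma_i^2|d\Psi_{i+1}|^2.$$
The right side is a convex combination, and $s\mapsto s^{m/2}$ is convex. So, by (3) again, almost everywhere on $X$,
$$|d\Psi_i|^m\le4e^4\Big(\frac{5L}{r_i}\Big)^m\Big(\frac{r_i}{d(x_i,\cdot)}\Big)^{2L}\mathbf 1_{\{t_i>0\}}+|d\Psi_{i+1}|^m.$$
Integrating with (S) and iterating gives
$$\int|d\Psi_1|^m\,d\nu\le(5L)^m(4e^4\sigma n+V).$$
Since $n<2k$ and $8e^4<440$, Lemma 2 completes the proof. ∎

## 3. Volume comparison without curvature

Fix a unit speed geodesic $\gamma$ in $M$. In a parallel orthonormal frame of $\gamma'^\perp$, let $A(t)$ be the matrix solution of the Jacobi equation with $A(0)=0$ and $A'(0)=I$. Then $\det A$ is the volume density in polar coordinates at $\gamma(0)$. Put $a=(\det A)^{1/(m-1)}$.

**Lemma 4.** *If $0<s<T<\varrho(g)$, then*
$$\frac{a(s)}s\le2\,\frac{a(T)}T.$$
*In particular, letting $s\to0$, we have $a(T)\ge T/2$.*

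*Proof.* Let $D$ be the matrix Jacobi solution with $D(T)=0$ and $D'(T)=-I$. It is invertible on $[0,T)$. Put $b=(\det D)^{1/(m-1)}$.

On $(0,T)$, the symmetric matrices
$$U=A'A^{-1},\qquad S=-D'D^{-1}$$
are the Hessians of the distances from $\gamma(0)$ and from $\gamma(T)$, restricted to $\gamma'^\perp$. Both are nonnegative because $T<\varrho$. Hence $a$ is nondecreasing, while $b$ and $|D(t)\xi|$, for any fixed vector $\xi$, are nonincreasing.

Let $H=U+S$. The Wronskian $W=D^*A'-D'^*A=D^*HA$ is constant, and its value at $T$ is $A(T)$. Therefore
$$(\det H)^{1/(m-1)}=\frac{a(T)}{ab}.\tag{4}$$
By the arithmetic–geometric mean inequality,
$$\frac{a'}a-\frac{b'}b=\frac{\operatorname{tr}H}{m-1}\ge\frac{a(T)}{ab}.$$
So $a(T)\le a'b-ab'$. Integrating over $[s,T]$ and using the monotonicity of $a$ and $b$, we get
$$(T-s)\,a(T)\le b(s)\big(2a(T)-a(s)\big).\tag{5}$$

Next, $(D^{-1}A)'=D^{-1}HA=D^{-1}(D^*)^{-1}W$ and $A(0)=0$. Hence
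$$H(s)^{-1}=A(s)W^{-1}D(s)^*=\int_0^s\big(D(s)D(t)^{-1}\big)\big(D(s)D(t)^{-1}\big)^*\,dt\le sI,$$
because $D(s)D(t)^{-1}$ has operator norm at most $1$ for $t\le s$. With (4), this gives $b(s)\le s\,a(T)/a(s)$. Substituting in (5) yields $T-s\le s\,(2a(T)/a(s)-1)$, which is the claim. ∎

## 4. Proofs of Theorems A and D

*Proof of Theorem A.* Scale so that $\varrho=4$; then $V=4^mw$. Let $\mathcal A(s)$ be the area of the sphere of radius $s$ about a point $x$. Integrating Lemma 4 over directions gives
$$\mathcal A(s)\,s^{1-m}\,T^{m-1}\le2^{m-1}\mathcal A(T)\qquad(0<s<T<4).$$
For $s\le2$, integrate this over $T\in(2,4)$ to get an upper bound for $\mathcal A(s)$. Together with the lower bound in Lemma 4, we obtain, for $0<s\le2$,
$$\mathcal A(s)\le m2^{-m}Vs^{m-1},\qquad 2^{-m}\omega_ms^m\le\nu(B(x,s))\le2^mws^m.\tag{6}$$

We apply Proposition 1 with $d=\operatorname{dist}_g$ and $L=3\ell\ge m$. Let $r\le1$. The balls of radius $r/4$ about the points of an $r/2$-separated subset of $B(x,r)$ are disjoint and lie in $B(x,5r/4)$. By (6), their number is at most $20^mw/\omega_m\le e^L$. So (P) holds.

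Since $m2^{-m}\le1/2$, the integral in (S) is at most
$$\frac V2\int_r^2\Big(\frac rs\Big)^{2L}s^{m-1}\,ds+V\Big(\frac r2\Big)^{2L}\le\frac{Vr^m}{2(2L-m)}+4^{-L}Vr^m\le\frac VL\,r^m.$$
So (S) holds with $\sigma=V/L$. Proposition 1 now gives
$$\bar\lambda_k(\tilde g)\le50\cdot9\ell^2\cdot16\,w^{2/m}\Big(1+\frac{440k}{3\ell}\Big)^{2/m},$$
which implies the stated bound. ∎

*Proof of Theorem D.* Let $d$ be the pull-back of the ambient distance. If $\nu(B(x,s))\le\Theta s^n$ for all $s>0$, and $L\ge n$, then the integral in (S) is at most
$$\int_r^\infty2Lr^{2L}s^{-2L-1}\,\Theta s^n\,ds\le2\Theta r^n.$$
In that case we may take $\sigma=2\Theta$.

(a) Scale so that $\operatorname{rad}(g)=4$. The monotonicity theorem for minimal submanifolds [Ko, §2.2] gives
$$2^{-n}\omega_ns^n\le\nu(B(x,s))\le2^nw_\Sigma s^n\qquad(x\in\Sigma,\ 0<s\le4).$$
The upper bound is trivial for $s>4$, because $V=4^nw_\Sigma$.

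The packing argument above bounds the cardinality in (P) by $20^nw_\Sigma/\omega_n$. Applied in $M$, it also bounds it by $20^mw_M/\omega_m$. Now apply Proposition 1 with $L=3\min\{\ell_n(w_\Sigma),\ell_m(w_M)\}$ and $\sigma=2^{n+1}w_\Sigma$.

(b) By the same monotonicity theorem, due in this case to Anderson, an extrinsic ball of any radius $s$ centred on $\Sigma$ has volume in $\Sigma$ between $\omega_ns^n$ and $\theta\omega_ns^n$. The cardinality in (P) is thus at most $5^n\theta$.

These bounds are scale invariant, so we may scale until $\operatorname{Vol}_g(\Omega)\le\omega_n\theta$. Apply Proposition 1 to $X=\Omega$, with $L=2(n+\log\theta)$ and $\sigma=2\omega_n\theta$. ∎

## 5. Proof of Theorem B

The Urysohn width $UW_{m-1}(X)$ of a compact metric space is the infimum of the numbers $\eta$ for which $X$ has a continuous map to an $(m-1)$-dimensional simplicial complex with all fibres of diameter at most $\eta$. The Hausdorff content $HC_m(X)$ is the infimum of $\sum r_i^m$ over covers of $X$ by balls of radii $r_i$. Liokumovich, Lishak, Nabutovsky and Rotman [LLNR] proved that every compact metric space satisfies
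$$UW_{m-1}(X)\le C(m)\,HC_m(X)^{1/m}.\tag{7}$$

Scale so that $\operatorname{inj}(g)=1$, and let $V=\operatorname{Vol}_g(M)$. We recall Gromov's coning argument [Gr], which shows that $UW_{m-1}(M)\ge\eta:=1/(2m)$.

Suppose the width were smaller. Pulling back the open stars of a fine subdivision of the target gives a finite open cover of $M$, of multiplicity at most $m$, by sets of diameter less than $\eta$. Let $P$ be its nerve, so that $\dim P\le m-1$. Let $f:M\to P$ be given by a subordinate partition of unity.

Order the vertices of $P$ and send each to a point of the corresponding open set. Extend this to $F:P\to M$ skeleton by skeleton, mapping each simplex by the geodesic cone from its first vertex over the opposite face. By induction, a $j$-simplex is mapped within distance $2j\eta<1$ of the image of its first vertex, so the cones are well defined.

The map $F\circ f$ moves points by at most $(2m-1)\eta<1$, so it is homotopic to the identity. This is impossible, because $H_m(M;\mathbb Z_2)\ne0$ and $H_m(P;\mathbb Z_2)=0$.

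By (7), we conclude that $HC_m(M)\ge c_1$ for some $c_1=c_1(m)\in(0,1]$. Define $r$ by
$$2(k+1)(4r)^m=c_1.$$
The $4r$-balls about a maximal $4r$-separated set cover $M$, so this set has at least $2(k+1)$ points. The $2r$-balls about these points are disjoint. Hence at least $k+1$ of them have volume at most $V/(k+1)$.

Croke's inequality [Cr, Proposition 14] states that $\operatorname{Vol}B(p,r)\ge c(m)r^m$ for $r\le\operatorname{inj}/2$. So each of these $k+1$ centres $p$ satisfies
$$\operatorname{Vol}B(p,2r)\le C_1(m)\,V\operatorname{Vol}B(p,r).$$
Divide $[r,2r]$ into $N=\lceil\log_2(2+C_1V)\rceil$ equal intervals. For one of them, say $[s,s+r/N]$, we must have
$$\operatorname{Vol}B(p,s+r/N)\le2\operatorname{Vol}B(p,s).$$
Consider the function that equals $1$ on $B(p,s)$, vanishes outside $B(p,s+r/N)$, and is linear in $d(p,\cdot)$ in between. Its Rayleigh quotient is at most $(N/r)^2$.

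These $k+1$ functions are nonzero on disjoint sets. Therefore
$$\lambda_k\le(N/r)^2\le C(m)\,k^{2/m}\log^2(2+V).\qquad∎$$

## 6. Proof of Theorem C

### Part (i)

Fix a compact arithmetic hyperbolic $m$-manifold defined by a quadratic form. It has a sequence of principal congruence covers with $\operatorname{Vol}\to\infty$ and $\operatorname{inj}\ge c\log\operatorname{Vol}$ [Mu]. Taking the initial lattice to be a congruence lattice, these covers satisfy $\lambda_1\ge c>0$ [BS].

We have $w\to\infty$, because each cover contains a hyperbolic ball of radius $\operatorname{inj}\to\infty$. Eventually $w\le\operatorname{Vol}$, so
$$\bar\lambda_1=\lambda_1\operatorname{inj}^2w^{2/m}\ge c\,w^{2/m}\log^2w.\qquad∎$$

### Part (ii)

We construct a 3-sphere of volume about $Te^T$ with spectral gap at least $cT^{-2}$. The cone over it contains arbitrarily many disjoint, mutually similar shells. We then smooth the tip of the cone without creating positive curvature.

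Let $T\ge10$. Constants $c$, $C$ and those implicit in $\asymp$ depend at most on $m$. Constants $C_T$ may also depend on $T$.

**Step 1: metrics on $S^3$.** On $[0,T]$ let $a_0(s)=\frac{2T}\pi\sin\frac{\pi s}{2T}$. On $[1,T]$, the function $s-\log a_0(s)$ is positive, and its first two derivatives are bounded independently of $T$. Cutting it off, we get a smooth $\varphi\ge0$ with $|\varphi'|+|\varphi''|\le C$ that vanishes on $[0,1]$, equals $s-\log a_0$ on $[2,T-2]$, and is constant on $[T-1,T]$.

For $0\le\tau\le1$, put $a_\tau=a_0e^{\tau\varphi}$, $b_\tau(s)=a_\tau(T-s)$, and
$$h_\tau=\Lambda^2e^{2\tau}\big(ds^2+a_\tau^2\,d\theta_1^2+b_\tau^2\,d\theta_2^2\big),\qquad\theta_1,\theta_2\in\mathbb R/2\pi\mathbb Z.$$
These are smooth metrics on $S^3$, and $h_0$ is round. The endomorphism $P=\frac12h_\tau^{-1}\partial_\tau h_\tau$ satisfies $P\ge I$.

The metric in parentheses has diagonal curvature operator, with entries $-a_\tau''/a_\tau$, $-b_\tau''/b_\tau$ and $-a_\tau'b_\tau'/(a_\tau b_\tau)$. These are uniformly bounded on $[1,T-1]$ and equal $(\pi/2T)^2$ elsewhere. Fix an absolute constant $\Lambda\ge1$ so that $|K(h_\tau)|\le1/2$.

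On $[1,T-1]$, the functions $a_1$ and $b_1$ are bounded below and have bounded logarithmic derivatives. So every point of $(S^3,h_1)$ is within bounded distance of a coordinate box uniformly bi-Lipschitz to the unit cube. By Bishop–Gromov, balls of radius $t\le1$ in $(S^3,h_1)$ have volume at least $ct^3$.

We claim that
$$\operatorname{Vol}(h_1)\asymp Te^T,\qquad\lambda_1(h_1)\ge cT^{-2}.\tag{8}$$
Indeed, $a_1\asymp\min\{s,1\}e^s$. Hence $a_1b_1\asymp e^Tp$, where $p(s)=\min\{1,s,T-s\}$. This gives the volume estimate.

For the eigenvalue, separate variables. The Rayleigh quotient of $u(s)e^{i(n_1\theta_1+n_2\theta_2)}$ is comparable to
$$\int\Big(|u'|^2+\Big(\frac{n_1^2}{a_1^2}+\frac{n_2^2}{b_1^2}\Big)|u|^2\Big)p\,ds\ \Big/\int|u|^2p\,ds.$$
For $s_0\in[1,2]$, Cauchy–Schwarz gives
$$\int|u-u(s_0)|^2p\le\Big(\int_0^Tp(s)\Big|\int_{s_0}^s\frac1p\Big|\,ds\Big)\int|u'|^2p\le CT^2\int|u'|^2p.$$
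This is the required Poincaré inequality when $n_1=n_2=0$. Averaging over $s_0$ also gives
$$\int|u|^2p\le CT^2\int|u'|^2p+CT\int_1^2|u|^2.$$
This handles $n_1\ne0$, since $a_1\le C$ on $[1,2]$. The case $n_2\ne0$ is symmetric, and (8) follows.

**Step 2: a Cartan–Hadamard manifold asymptotic to the cone over $h_1$.** Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\eta\le1/2$, define $\tau:\mathbb R\to[0,1)$ by
$$\tau(0)=0,\qquad\tau'(u)=c_\eta\,\eta\,\zeta(u)e^{-\eta u},$$
where $c_\eta\in[1,2]$ is chosen so that $\tau(\infty)=1$. Then $0\le\tau'\le2\eta$ and $\tau''\ge-\tau'/2$.

Consider the metric $G=dr^2+r^2h_{\tau(\log r)}$ for $r\ge1$. The level sets of $r$ have shape operator $E=r^{-1}(I+\tau'P)$. The radial curvature operator is
$$-\partial_rE-E^2=-r^{-2}\big((\tau'+\tau'')P+\tau'^2(\partial_\tau P+P^2)\big).$$
Let $X,Y$ be orthonormal and tangent to a level set, and take $\eta$ small in terms of $T$. This formula, the Gauss equation and the Codazzi equation give, respectively,
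$$r^2K(Y,\partial_r)\le-\tau'/4,\qquad r^2K(X,Y)\le-1/2,\qquad r^2|R(X,Y,Y,\partial_r)|\le C_T\tau'.$$
Every 2-plane has an orthonormal basis of the form $Y,\ xX+y\partial_r$. Its curvature therefore satisfies
$$r^2K\le-\tfrac12x^2+2C_T\tau'|xy|-\tfrac14\tau'y^2.$$
This is nonpositive once $C_T^2\tau'\le1/8$. Fix such an $\eta$.

The metric $h_0$ is round, of radius $\rho>1$. Put $r_0=(\rho-1)/2$. Let $f$ be a convex smoothing of $\max\{r+r_0,\rho r\}$ near its corner at $r=1/2$. Extend $G$ over $-r_0\le r\le1$ by $dr^2+f^2g_{S^3}$.

This closes up smoothly at $r=-r_0$. It has $K\le0$, since $f''\ge0$ and $f'\ge1$. Thus $G$ is a complete metric of nonpositive curvature on $\mathbb R^4$.

**Step 3: closing up.** After rescaling $r$, the metric $\varepsilon^2G$ takes the form $dr^2+r^2h_{\tau(\log(r/\varepsilon))}$ for $r\ge\varepsilon$. As $\varepsilon\to0$, it converges smoothly on compact subsets of $\{r>0\}$ to the cone $dr^2+r^2h_1$.

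Fix a smooth positive function $F$ on $(0,5]$, equal to $r$ for $r\le3$ and constant for $r\ge4$. Use $\varepsilon^2G$ on $\{r\le1\}$ and $dr^2+F^2h_1$ on $\{2\le r\le5\}$, interpolating on $[1,2]$ with a fixed cutoff. Doubling along $r=5$ gives a smooth metric on $S^4$.

For $\varepsilon$ small in terms of $T$, this metric has the following properties:

- its volume is at most $CTe^T$;
- it has $K\le0$ on the two caps $\{r<1\}$;
- on $\{r\ge1/2\}$ it has $|K|\le C$ and is uniformly bi-Lipschitz to $dr^2+h_1$.

By Step 1, the balls of radius $1/4$ centred in $\{r\ge1\}$ have volume at least $c$. Two-sided curvature bounds on a ball and a lower bound for its volume bound the injectivity radius at its centre from below [CGT]. So the injectivity radius is at least $c$ at every point of $\{r\ge1\}$.

A closed geodesic cannot lie in a cap, since a cap is an open subset of a Cartan–Hadamard manifold. Hence every closed geodesic meets $\{r\ge1\}$ and has length at least $2c$. Since $K\le C$ everywhere, Klingenberg's lemma gives a uniform lower bound for the global injectivity radius.

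Let $(M,g)$ be the product of this sphere with the flat torus $\mathbb R^{m-4}/\mathbb Z^{m-4}$. Then $K\le\delta$ for an absolute constant $\delta>0$, and
$$\operatorname{Vol}_g(M)/\operatorname{rad}(g)^m\le C_0Te^T\tag{9}$$
for some $C_0=C_0(m)\ge1$.

**Step 4: the conformal metric.** For $1\le j\le k$, let $r_j=4^{-j}$. In one half of $M$, consider the disjoint compact sets
$$Q_j=\{r_j\le r\le2r_j\}\times[0,r_j]^{m-4}.$$
Take $\varepsilon$ small in terms of $T$ and $k$. Then each $(Q_j,r_j^{-2}g)$ is uniformly bi-Lipschitz to $(S^3,h_1)\times[0,1]^{m-3}$. By (8), it has volume at least $cTe^T$, and its first positive Neumann eigenvalue is at least $\kappa:=cT^{-2}$.

Let $g_1$ be a metric conformal to $g$ that equals $r_j^{-2}g$ on each $Q_j$, and let $Q=\bigcup Q_j$. All integrals and gradients below refer to $g_1$. Let $\mathcal H\subset H^1(M)$ be the subspace of functions with mean zero on every $Q_j$; it has codimension $k$.

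For small $\beta>0$, choose a smooth $\chi:M\to[\beta,1]$ equal to $1$ on $Q$ and to $\beta$ outside a neighbourhood of $Q$. Take the neighbourhood so thin that $\|\chi^m\|_{L^{m/2}(M\setminus Q)}\le C'\beta^m$. Here $C'$ denotes constants independent of $\beta$.

For $u\in\mathcal H$, the Hölder and Sobolev–Poincaré inequalities give
$$\int_{M\setminus Q}u^2\chi^m\le C'\beta^m\int_M|\nabla u|^2\le C'\beta^2\int_M|\nabla u|^2\chi^{m-2}.$$
Also $\int_Qu^2\le\kappa^{-1}\int_Q|\nabla u|^2$. Hence, for $\tilde g=\chi^2g_1$ with $\beta$ small, the max–min principle gives
$$\lambda_k(\tilde g)\ge(\kappa^{-1}+C'\beta^2)^{-1}\ge\kappa/2.$$
Since $\operatorname{Vol}_{\tilde g}(M)\ge ckTe^T$, we obtain
$$\bar\lambda_k(\tilde g)\ge c\,T^{-2}(kTe^T)^{2/m}.$$
Given a large $w$, choose $T$ with $C_0Te^T=w$, so that $T\le\log w$. Finally, rescale $g$ so that $\delta=1$; this does not affect (9). ∎
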